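# RANDOM WALKS ON WREATH PRODUCTS: SHARP RATES AND PROFILES IN EVERY $\ell^p$ METRIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constant factors, the $\ell^p$ distance to uniformity of the independent shuffles walk on $G\wr S_n$ at all times from the mixing time onward, simultaneously for all nontrivial finite groups $G$ and all $1\le p\le\infty$. We also approximate the density of the walk by an explicit function, uniformly in $G$ and $p$, and obtain the exact cutoff profiles. For the paired shuffles walk we find the cutoff time and profile for each $p$. They depend on $G$ only through the orders of $G$ and of its abelianization.

*AMS subject classifications.* Primary 60B15, 60J10; secondary 20E22.

*Key words and phrases.* Random walk, wreath product, random transpositions, cutoff profile.

## 1. Introduction.

Suppose that $n$ decks of cards lie in a row, and that we repeatedly exchange two of them and shuffle both. Exactly how far from random is the arrangement after $k$ steps? How does the answer depend on the size of the decks, and on the metric? What changes if the two shuffles are inverse to one another?

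Diaconis and Shahshahani (1981) showed that random transpositions mix $S_n$ in $\frac12n\log n$ steps. Schoolfield (2002) attached to each card an element of a finite group $G$, of order $q$ say. For independent shuffles, his main theorem bounds the $\ell^2$ distance by $be^{-2c}$ after $\frac12n\log n+\frac14n\log(q-1)+cn$ steps. He also located the total variation cutoff at $\frac12 n\log n$. For mutually inverse, or *paired*, shuffles his $\ell^2$ bounds leave a gap, and his total variation upper bound is for continuous time. Fill and Schoolfield (2001) generalized the $\ell^2$ analysis, but noted that their method does not reach the paired walk.

We strengthen Schoolfield's theorem in three ways.

1. We prove matching upper and lower bounds, with universal constants, in every $\ell^p$ metric (Theorem 3.1.1).
2. We determine the distance up to an error $O(n^{-1}\log^3n)$ whenever it is bounded and $k\ge\frac12n\log n-O(n)$. Both $G$ and $p$ may vary arbitrarily with $n$ (Theorem 3.1.2). The resulting profiles are of Poisson type for fixed $G$, and are deformed exponential series when $\log q$ has order $n$ and $p>1$.
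3. We find the profile of the paired walk for every fixed $p$ (Corollary 3.4.2). In particular, its $\ell^2$ cutoff time is asymptotic to
$$\max\left\{\tfrac12n\log n+\tfrac14n\log |G|,\ \tfrac12n\log|G/G'|\right\},$$
where $G'$ is the commutator subgroup. This closes the gap. It also corrects the order $n^2$ stated for fixed nonabelian $G$ in the arXiv version of Schoolfield's paper.

The closest later work concerns $S_n$. Teyssier (2020) found the total variation profile of random transpositions, and Teyssier (2026) extended it to other conjugacy classes. Jain and Sawhney (2024) approximated the walk in total variation by a permutation that is uniform off the untouched cards. We take the idea of our approximation from them.

For independent shuffles, the profile at $p=1$ can be deduced from their work, and those at $p=2,\infty$ from Schoolfield's eigenvalues. For the other exponents, the uniformity, and the paired walk, we use pointwise estimates. Lifshitz and Marmor (2023) obtained related $\ell^p$ bounds for single characters of $S_n$, and Feng (2026) found profiles in several metrics for a different walk on $\mathbb Z_m\wr S_n$.

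Section 2 proves the pointwise estimates on $S_n$. Section 3 applies them to $G\wr S_n$.

**Conventions.** Densities and norms refer to the uniform probability $U$. Thus for a density $h$, $\|h-1\|_1$ is twice the total variation distance and $\|h-1\|_2$ is the normalized $\ell^2$ distance. We write $(x)_j$ for the falling factorial. The number of steps is $k\ge1$, and
$$\bar n=\frac{-1}{\log(1-1/n)}\in[n-1,n],\qquad \zeta=(1-1/n)^k=e^{-k/\bar n},\qquad \gamma=n\zeta^2 .$$
The letter $A\ge1$ denotes a fixed parameter. Constants $C$, and the meaning of "large $n$", depend only on $A$, except in Section 3.4, where they may also depend on $p$. They never depend on $G$. For large $n$, the condition $\gamma\le A$ forces $k\ge\frac12(n-1)\log(n/A)$.

## 2. Characters and Random Transpositions.

### 2.1. Introduction.

Choose $k$ independent uniform pairs $(i_t,j_t)\in[m]^2$, and let $Y_k=(i_k\,j_k)\cdots(i_1\,j_1)\in S_m$. A pair with $i_t=j_t$ is a *loop*. Let $V$ be the set of *untouched* points, those lying in no pair. Put
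$$f_m(\sigma)=m!\,\mathbb P(Y_k=\sigma),\qquad g_m(\sigma)=m!\,\mathbb P(Y_k=\sigma,\ V=\emptyset).$$
For $m\ge2$, define $f_m^\circ$ and $g_m^\circ$ in the same way, conditionally on there being no loop.

Let $\gamma_m=m(1-1/m)^{2k}$. The factorial moments of $|V|$ are $w_j=(m)_j(1-j/m)^{2k}\le\gamma_m^j$, and inclusion–exclusion gives
$$j!\,\mathbb P(|V|=j)=\sum_{i\ge0}(-1)^i\,w_{j+i}/i!. \tag{2.1.1}$$

Let $a_l=a_l(\sigma)$ be the number of $l$-cycles of $\sigma$. A permutation chosen uniformly among those fixing $V$ pointwise has density
$$M_m=\sum_j(a_1)_j\,\mathbb P(|V|=j)=\sum_jw_jT_j,\qquad T_j=\sum_{i=0}^j\frac{(-1)^i}{i!}\binom{a_1}{j-i}.$$
The $T_j$ are the polynomials of Teyssier (2020). We measure errors by
$$\Psi_y=\prod_{l\ge2}\Big(1+\frac{y^l}{\sqrt{(l-1)!}}\Big)^{a_l},\qquad \Phi_y=(1+y)^{a_1}\Psi_y .$$

For $\lambda\vdash m$, let $\chi_\lambda$ be the irreducible character, $d_\lambda$ its degree, $\lambda'$ the conjugate partition, and $\operatorname{ct}\lambda$ the sum of the contents of its boxes. We use the following standard facts; see Chapter 3D of Diaconis (1988). First,
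$$f_m=\sum_\lambda d_\lambda\beta_\lambda^k\chi_\lambda,\quad f^\circ_m=\sum_\lambda d_\lambda r_\lambda^k\chi_\lambda,\qquad \beta_\lambda=\frac{m+2\operatorname{ct}\lambda}{m^2},\quad r_\lambda=\frac{2\operatorname{ct}\lambda}{m(m-1)}.$$
Second, $\operatorname{ct}\lambda'=-\operatorname{ct}\lambda$, and $|\beta_\lambda|\le1-2/m$ for $\lambda\ne(m)$. Third,
$$m+2\operatorname{ct}\lambda\le\sum_i\lambda_i^2,\qquad \sum_{\lambda_1=m-j}d_\lambda^2\le\binom mj^2j!. \tag{2.1.2}$$

Let $\bar f_m=\sum_\lambda d_\lambda|\beta_\lambda|^k|\chi_\lambda|$, so that $|f_m-1|\le\bar f_m-1$.

**Theorem 2.1.3.** *Suppose $\gamma_m\le A$, and let $y=\gamma_me^{1/\log 3m}\le3\gamma_m$. Then, at every point of $S_m$,*
$$\bar f_m-1\le C(\gamma_m+\Phi_y-1),\qquad |f_m-M_m|\le C\,\frac{\log^3(3m)}m\,\Phi_y .$$

Section 2.2 treats partitions with a long first row, and Section 2.3 those with no very long row or column. The theorem is proved in Section 2.4.

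### 2.2. Cycles and Characters.

Write $\exp_m(t)=\sum_{a\le m}t^a/a!$. For a uniform element of $S_m$, the expectation of $\prod_l\binom{a_l}{b_l}$ is $\prod_l l^{-b_l}/b_l!$ if $\sum lb_l\le m$, and is zero otherwise. Hence, for numbers $t_l\ge1$,
$$\mathbb E_U\,t_1^{a_1}=\exp_m(t_1-1),\qquad \mathbb E_U\prod_lt_l^{a_l}\le\exp_m(t_1-1)\exp\Big(\sum_{l\ge2}\frac{t_l-1}l\Big). \tag{2.2.1}$$

For $\mu\vdash j$ and $\sigma\in S_m$, define
$$X_\mu(\sigma)=\sum_{i=0}^j\frac{(-1)^i}{i!}\sum_{\pi\in S_i}\operatorname{sgn}(\pi)\sum_{|B|=j-i,\ \sigma B=B}\chi_\mu(\sigma|_B\times\pi).$$
If $m-j\ge\mu_1$, then $X_\mu=\chi_{(m-j,\mu)}$. Indeed, this is the character form of the identity $s_{(m-j,\mu)}=\sum_i(-1)^ih_{m-j+i}\,s_{\mu/(1^i)}$, the first-row expansion of the Jacobi–Trudi determinant; see Chapter I of Macdonald (1995). Put
$$N_j=\Big(\frac1{j!}\sum_{\mu\vdash j}X_\mu^2\Big)^{1/2},\qquad\text{so that } N_0=1.$$

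**Lemma 2.2.2.** *We have $\frac1{j!}\sum_{\mu\vdash j}d_\mu X_\mu=T_j$, and hence $|T_j|\le N_j$. For $0\le y\le3A$,*
$$\sum_{j\ge0}y^jN_j\le(1+Cy)\Phi_y .$$

*Proof.* The first assertion holds because $\sum_\mu d_\mu\chi_\mu$ is the regular character. The second follows by Cauchy–Schwarz.

Let $\omega(\pi)=\prod_l((l-1)!)^{-a_l(\pi)/2}$. There are $\omega(\pi)^{-2}$ permutations with the same orbits as $\pi\in S_j$, and all are conjugate to $\pi$. Column orthogonality therefore gives $\frac1{j!}\sum_\mu\chi_\mu(\pi)^2\le\omega(\pi)^2$. By Minkowski's inequality,
$$N_j\le\sum_i\omega_i\sum_{|B|=j-i,\ \sigma B=B}\omega(\sigma|_B),$$
where $\omega_i$ is the mean of $\omega$ on $S_i$. Finally, $\sum_{\sigma B=B}y^{|B|}\omega(\sigma|_B)=\Phi_y(\sigma)$, and the cycle index formula gives
$$\sum_i\omega_iy^i=\exp\Big(\sum_{l\ge1}\frac{y^l}{l\sqrt{(l-1)!}}\Big)\le1+Cy.\qquad\square$$

### 2.3. The Remaining Representations.

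From now on $\varepsilon=1/640$. On $[0,1]$ we have $se^{1-s}\le1$, with equality only at $s=1$. By compactness we may fix $\eta\in(0,\frac12)$ such that
$$e^{2(1-s)}\big(s\min(s,1-\varepsilon)+\eta\big)\le1-\eta\qquad(0\le s\le1). \tag{2.3.1}$$
Section 2.4 needs only the case $t=Q=1$ of the next lemma. The general case is for the paired walk.

**Lemma 2.3.2.** *Suppose that $Q\ge1$, $\gamma Q\le A$, and $n$ is large. Let $n=m_1+\dots+m_t$ with $t\le1+2/\eta$, and let $\nu$ be the sum of those $m_i$ that are at most $\eta n$. If the partitions $\lambda^i\vdash m_i$ have no row or column longer than $(1-\varepsilon)n$, then*
$$n!\,Q^{\nu+t}\prod_i\frac{d_{\lambda^i}^2}{m_i!}\cdot\Big|\frac1{n^2}\sum_i(m_i+2\operatorname{ct}\lambda^i)\Big|^k\le e^{-\eta k/2}.$$

*Proof.* Conjugating each $\lambda^i$ with $\operatorname{ct}\lambda^i<0$ cannot decrease the left side, so assume that there are none. Call a row *long* if its length exceeds $\eta n$. Let $\ell_i$ count the boxes in long rows of $\lambda^i$, and put $\ell=\sum\ell_i=sn$. Then $\nu\le n-\ell$.

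A standard tableau is determined by assigning each entry to a long row or to the remainder, and choosing a standard tableau of the remaining shape. Thus $d_{\lambda^i}\le(1+1/\eta)^{m_i}\sqrt{(m_i-\ell_i)!}$, and
$$n!\prod_i\frac{d_{\lambda^i}^2}{m_i!}\le\frac{C^n\,n!}{\prod_i\ell_i!}\le (Ct)^n\,n^{n-\ell}.$$

By (2.1.2), the expression in absolute values is at most $s\min(s,1-\varepsilon)+\eta$. Also $nQ\le Ae^{2k/(n-1)}$. By (2.3.1), the left side is at most
$$C^n(nQ)^{n-\ell+t}\big(s\min(s,1-\varepsilon)+\eta\big)^k\le C^n\big[(1-\eta)e^{2(t+1)/(n-1)}\big]^k .$$
This suffices, because $k/n\to\infty$. $\square$

### 2.4. Analysis of the Walk on the Symmetric Group.

*Proof of Theorem 2.1.3.* For bounded $m$ the theorem follows from $\bar f_m-1\le m!\,\gamma_m$ and $0\le f_m,M_m\le m!$. So let $m$ be large.

*Case 1: $k>6m\log m$.* Put $\zeta_m=(1-1/m)^k\le m^{-6}$ and $j=m-\max(\lambda_1,\lambda_1')$. By (2.1.2), $|\beta_\lambda|\le1-j/m$, and the partitions with $j\ge3$ contribute at most $2\sum_{j\ge3}(m^2\zeta_m)^j\le4\zeta_m^2$ to $\bar f_m$.

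The partitions $(m-1,1)$ and $(1^m)$ contribute at most $\gamma_m(2+a_1)$. The other five nontrivial partitions with $j\le2$ have $|\beta_\lambda|\le(1-2/m)^2$, and contribute at most $5m^4\zeta_m^4$. Hence $\bar f_m-1\le C\gamma_m(1+a_1)$, which gives the first bound. The second follows because $|M_m-1|\le e^{\gamma_m}(1+\gamma_m)^m-1$ and $\gamma_m\le m^{-11}$.

*Case 2: $k\le6m\log m$.* Let $\lambda=(m-j,\mu)$ with $j\le\varepsilon m$. Then $m^2\beta_\lambda=(m-j)^2+2\operatorname{ct}\mu-j$, where $|2\operatorname{ct}\mu-j|\le j^2$. The hook length formula gives $d_\lambda\beta_\lambda^k=w_jd_\mu\theta_\mu/j!$, with
$$\theta_\mu=\Big(1+\frac{2\operatorname{ct}\mu-j}{(m-j)^2}\Big)^k\ \prod_{i=1}^{\mu_1}\frac{m-j-i+1}{m-j-i+1+\mu_i'} .$$
The product lies between $1-j/(m-2j)$ and $1$. We claim that
$$\epsilon_j:=\Big(\sum_{\mu\vdash j}\frac{d_\mu^2}{j!}(\theta_\mu-1)^2\Big)^{1/2}\le C\,\frac{\log^3(3m)}m\,e^{j/\log3m}. \tag{2.4.1}$$

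For $j\le m^{1/3}$ this follows from $|\theta_\mu-1|\le Cj^2(\log m)/m$. For larger $j$, (2.1.2) gives $\theta_\mu^2\le u^{\mu_1}$, where $u=e^{4kj/m^2}\le m^{24\varepsilon}\le\sqrt j$. It also gives $\sum_{\mu_1=l}d_\mu^2/j!\le j^l/l!^2$. Therefore
$$\sum_\mu\frac{d_\mu^2}{j!}\theta_\mu^2\le\sum_l\frac{(ju)^l}{l!^2}\le e^{2j^{3/4}}.$$
So $\epsilon_j\le1+e^{j^{3/4}}$, which implies (2.4.1) for large $m$.

By Lemma 2.2.2 and Cauchy–Schwarz, the partitions with $\lambda_1=m-j$ contribute $w_jT_j$ to $f_m$, with error at most $\gamma_m^j\epsilon_jN_j$. They contribute at most $\gamma_m^j(1+\epsilon_j)N_j\le Cy^jN_j$ to $\bar f_m$. Each term of $M_m$ with $j>\varepsilon m$ is at most $\gamma_m^jN_j\le y^jN_j/m$ in absolute value. Summing over $j\ge1$ with Lemma 2.2.2 gives the asserted bounds for all these terms.

If $\lambda_1'\ge(1-\varepsilon)m$, then $|\beta_\lambda|=\beta_{\lambda'}-2/m\le(1-2/m)\beta_{\lambda'}$. These partitions therefore contribute at most $C\gamma_m\Phi_y/m$ to $\bar f_m$. By Lemma 2.3.2, all remaining partitions together contribute at most $2^me^{-\eta k/2}\le\gamma_m/m$. Both contributions fit within both bounds. $\square$

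**Corollary 2.4.2.** *Always $f_m^\circ\le2\bar f_m$. If $\gamma\le A$ and $m\le n$, then each of*
$$\bar f_m-1,\qquad|g_m-1|,\qquad|g_m^\circ-1-(-1)^k\operatorname{sgn}|$$
*is at most $C(\gamma+\Phi_{4\gamma}-1)$.*

*Proof.* We have $r_{\lambda'}=-r_\lambda$, and $r_\lambda\le\beta_\lambda$. Pairing conjugate partitions gives $f_m^\circ\le2\bar f_m$ and $|f_m^\circ-1-(-1)^k\operatorname{sgn}|\le2(\bar f_m-1)$.

Since $\gamma_m\le\gamma$, Theorem 2.1.3 bounds $\bar f_m-1$. A union bound over an untouched point gives
$$0\le f_m-g_m\le\gamma\sum_{\sigma(i)=i}f_{m-1}(\sigma|_{[m]\setminus\{i\}})\le C\gamma a_1(1+3\gamma)^{a_1-1}\Psi_{3\gamma}\le C(\Phi_{4\gamma}-1).$$
The same argument bounds $f_m^\circ-g_m^\circ$. $\square$

## 3. Random Walks on the Complete Monomial Groups.

### 3.1. Introduction.

Let $G$ be a group of order $q$. We regard $(x;\sigma)\in G\wr S_n$ as an arrangement $\sigma$ of $n$ cards, in which the card in position $i$ has label $x_i\in G$.

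The *independent shuffles* walk starts at the identity. At each step it chooses a uniform pair $(i,j)\in[n]^2$, exchanges the cards in those positions, and multiplies their labels on the left by independent uniform elements of $G$. If $i=j$, it multiplies the one label by a uniform element. Let $h=h_k$ be its density after $k$ steps, and let $D_p(k)=\|h_k-1\|_p$. Define
$$K=\min\Big\{qn,\ \frac q{(1+pq)^{1/p}-1}\Big\}\ge1,$$
with $K=qn$ when $p=\infty$.

**Theorem 3.1.1.** *There is a universal constant $b$ with the following property. Let $n\ge3$, $q\ge2$ and $1\le p\le\infty$. If $k=\frac12\bar n\log(nK)+c\bar n$ with $c\ge0$, then*
$$b^{-1}e^{-2c}\le D_p(k)\le b\,e^{-2c}.$$

For fixed finite $p$, $K$ has order $q^{1-1/p}$. The upper bound at $p=2$ is thus Schoolfield's theorem, up to a bounded shift in $c$. For fixed $q$ and large $p$, $K$ has order $\min(n,p/\log p)$.

From now on $V$ and $w_j$ refer to $m=n$. Let $\mathcal F=\{i:\sigma(i)=i,\ x_i=e\}$ and $F=|\mathcal F|$. An element chosen uniformly among those with $V\subseteq\mathcal F$ has density
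$$H=H_k=\sum_j(F)_j\,q^j\,\mathbb P(|V|=j).$$
This is explicit by (2.1.1). We write $H(a)$ for its value when $F=a$.

**Theorem 3.1.2.** *For every $A\ge1$ there are $C$ and $n_0$ such that the following holds for all $n\ge n_0$, all finite $G$, and all $1\le p\le\infty$. If $\gamma\le A$ and $\min(\|h\|_p,\|H\|_p)\le A$, then*
$$\|h-H\|_p\le C\,\frac{\log^3n}n .$$

**Corollary 3.1.3.** *Fix $p$, and let $G$ and $k$ depend on $n$, with $q$ either constant or tending to infinity. Suppose that $k/n^2\to\tau\in[0,\infty]$. Suppose also that $\gamma q^{1-1/p}\to z<\infty$ if $p<\infty$, and that $\gamma qn\to z<\infty$ if $p=\infty$. Then $D_p(k)$ tends to the following limit $D$.*

(a) *If $q$ is constant and $p<\infty$, let $\gamma_0=\lim\gamma$ and let $Z$ be Poisson with mean $1/q$. Then*
$$D^p=\mathbb E\,\big|e^{-\gamma_0}(1+q\gamma_0)^Z-1\big|^p .$$

(b) *If $q\to\infty$ and $p=1$, then $D=2(1-e^{-z})$.*

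(c) *If $q\to\infty$ and $1<p<\infty$, then $D^p=\sum_{j\ge1}z^{pj}e^{-pj(j-1)\tau}/j!$.*

(d) *If $p=\infty$, then $D=\sum_{j\ge1}z^je^{-j(j-1)\tau}/j!$.*

Here and below $0\cdot\infty=0$ in exponents. When $z>0$ we have $\tau=\lim(1-1/p)(\log q)/2n$, so the deformation appears once $\log q$ has order $n$. For fixed $G$, part (a) says that the total variation distance at time $\frac12n\log n+cn$ tends to that between the Poisson laws of means $1/q+e^{-2c}$ and $1/q$.

Section 3.2 transfers the estimates of Section 2 to $G\wr S_n$. Section 3.3 proves the three results above, and Section 3.4 treats paired shuffles.

### 3.2. Expansions of the Density.

Given the pairs, the labels have density $\phi_V=\prod_{i\in V}q\,\mathbb I(x_i=e)$. Given that $S\subseteq V$, the pairs are uniform in the complement of $S$. Write $s=|S|$, and let $\alpha_m\in[1-\gamma,1]$ be the probability that the walk on $m\le n$ points touches all of them. Then
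$$h=\sum_{S\subseteq\mathcal F}q^sw_s\,g_{n-s}(\sigma|_{S^c}),\qquad H=\sum_{S\subseteq\mathcal F}q^sw_s\,\alpha_{n-s}\le(1+q\gamma)^F. \tag{3.2.1}$$
The term $s=n$ vanishes, since $w_n=0$.

Expanding $\phi_V$ in the centered variables $q\,\mathbb I(x_i=e)-1$ gives the formula of Fill and Schoolfield (2001),
$$h=\sum_{S\subseteq\operatorname{Fix}\sigma}w_s\,f_{n-s}(\sigma|_{S^c})\prod_{i\in S}\big(q\,\mathbb I(x_i=e)-1\big).$$
The same formula holds for $H$, with $M_{n-s}$ in place of $f_{n-s}$. Now define
$$\Delta_y=(1+qy)^F(1+2y)^{a_1-F}\Psi_y=\sum_{S\subseteq\operatorname{Fix}\sigma}y^s\,\Phi_y(\sigma|_{S^c})\prod_{i\in S}\big|q\,\mathbb I(x_i=e)-1\big|.$$

We have $\gamma_m\le\gamma m/n$, the function $me^{1/\log3m}$ is increasing, and $w_s/(n-s)\le2\gamma^s/n$. Put $\delta=1/\log3n$. For $\gamma\le A$, Theorem 2.1.3 therefore gives
$$|h-H|\le C\,\frac{\log^3(3n)}n\,\Delta_{\gamma e^\delta},\qquad|h-1|\le C(\gamma+\Delta_{3\gamma}-1). \tag{3.2.2}$$

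**Lemma 3.2.3.** *Let $p<\infty$ and $0\le y\le A$. Then $\|\Delta_y\|_p\le C$ under either of the following conditions:*

(a) *$(1+qy)^p\le Apq$;*

(b) *$p\ge n/2$, $ny^2\le A$, and $\|(1+qy)^F\|_p\le A$.*

*Proof.* Put $\Lambda=((1+qy)^p-1)/q$. By convexity, $((1+ty)^p-1)/t$ is nondecreasing in $t$. When we average $\Delta_y^p$ over the labels, each fixed point of $\sigma$ thus contributes
$$1+\Lambda+(1-1/q)\big((1+2y)^p-1\big)\le1+3\Lambda .$$

In case (a), $(1+y)^p-1\le\Lambda\le Ap$. This implies $py^2\le C$: for $p\ge2$ the left side is at least $\binom p2y^2$, and for $p<2$ we use $y\le A$. Now (2.2.1) gives $\mathbb E_U\Delta_y^p\le Ce^{3\Lambda}\le C^p$.

In case (b), $\Psi_y\le e^{Cny^2}\le C$. Moreover,
$$\exp_n(3\Lambda)\le3^n\exp_n(\Lambda)=3^n\|(1+qy)^F\|_p^p\le(9A)^p.\qquad\square$$

Finally, inclusion–exclusion gives
$$U(F=a)=\frac{q^{-a}}{a!}\exp_{n-a}(-1/q). \tag{3.2.4}$$
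The last factor is at most $1$, and is at least $1/3$ when $a\le n-2$.

### 3.3. Analysis of Independent Shuffles.

For large $p$, a small increase in $\gamma$ can enlarge $\|H\|_p$ enormously. The next lemma shows that the factor $e^\delta$ in (3.2.2) is small enough to be harmless.

**Lemma 3.3.1.** *Suppose that $n$ is large, $k\le7n\log n$, $\gamma\le A$, $p<\infty$, and $\|H\|_p\le A$. Then $\|\Delta_y\|_p\le C$ for $y=\gamma e^\delta$.*

*Proof.* Uniformly in $l$, we have $w_l=\gamma^l(1-O(l^2n^{-1}\log n))$. This follows by Taylor expansion for $l\le\sqrt n$, and from $0\le w_l\le\gamma^l$ otherwise. By (2.1.1), $j!\,\mathbb P(|V|=j)\ge\gamma^j/C$ for $j\le n^{1/3}$.

Put $\xi=q\gamma/(1+q\gamma)$. Markov's inequality for a binomial variable with parameters $a,\xi$ gives
$$H(a)\ge(1+q\gamma)^a/C\qquad\text{if }a\xi\le\tfrac12n^{1/3}. \tag{3.3.2}$$
If also $1\le a\le n-2$, then (3.2.4) and $\|H\|_p\le A$ yield
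$$e^{a\xi}\le(1+q\gamma)^a\le C(qa)^{a/p}. \tag{3.3.3}$$

We claim that $\xi\min(p,n/2)\le C\log n$. This is clear for $p\le2$. For $p>2$, taking $a=1$ in (3.3.3) gives $\gamma\sqrt q\le C$. As $\gamma\ge n^{-14}$, it follows that $\log q\le C\log n$. By (3.3.3), no integer $a\le\min(p,n/2)$ can then satisfy $C\log n<a\xi\le\frac12n^{1/3}$. The numbers $a\xi$ increase in steps of at most one, so the claim follows.

Observe that $1+qy\le(1+q\gamma)e^{2\delta\xi}$. If $p\le n/2$, the claim and (3.3.3) with $a=\lceil p\rceil$ give $(1+qy)^p\le Cpq$. If $p>n/2$, then $n\xi\le C\log n$. In that case $ny^2\le C$, and (3.3.2) gives $(1+qy)^F\le CH$ everywhere. In either case Lemma 3.2.3 applies, with a larger $A$. $\square$

*Proof of Theorem 3.1.2.* Since the constants do not depend on $p$, it suffices to treat $p<\infty$.

If $k>6n\log n$, then $\gamma\le n^{-11}$. Corollary 2.4.2 gives $|g_m-\alpha_m|\le Cn\gamma$ for all $m\le n$. By (3.2.1), $|h-H|\le H/n$ pointwise, and the theorem follows.

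If $k\le7n\log n$ and $\|H\|_p\le A$, the conclusion follows from (3.2.2) and Lemma 3.3.1.

It remains to show that $\|h_k\|_p\le A$ implies $\|H_k\|_p\le A+1$. Convolution contracts norms, so $\|h_l\|_p\le A$ for all $l\ge k$. We prove $\|H_l\|_p\le A+1$ by downward induction on $l\ge k$. It holds for $l>6n\log n$ by the pointwise bound.

Suppose it holds for some $l$ with $k<l\le7n\log n$. Going back one step multiplies $\gamma$ by $(1-1/n)^{-2}\le e^\delta$. Hence (3.2.1) and Lemma 3.3.1 give $\|H_{l-1}\|_p\le A'$, where $A'\ge A$ depends only on $A$. The case already proved, applied with $A'$, gives $\|H_{l-1}\|_p\le\|h_{l-1}\|_p+1\le A+1$ for large $n$. $\square$

*Proof of Theorem 3.1.1.* Here $\gamma K=e^{-2c}\le1$. Again it suffices to treat $p<\infty$.

*Upper bound.* We have $\|\Delta_{1/K}\|_p\le C$. Indeed, if $K=qn$ then $\Delta_{1/K}\le e^2$ pointwise. Otherwise $(1+q/K)^p=1+pq$, and Lemma 3.2.3(a) applies.

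As a polynomial in $y$, $\Delta_y-1$ has nonnegative coefficients and no constant term. If $3\gamma K\le1$, we get $\Delta_{3\gamma}-1\le3\gamma K\Delta_{1/K}$, and (3.2.2) gives $D_p(k)\le C\gamma K$.

If $\frac13<\gamma K\le1$, then $H\le(1+q\gamma)^F\le\Delta_{1/K}$. Theorem 3.1.2 bounds $\|h\|_p$ for large $n$. For the finitely many other $n$ we use $h\le n!\,(1+q\gamma)^F$.

*Lower bound.* We first find an integer $a$ with
$$1\le a\le\min(n-2,K),\qquad aq\,(q^aa!)^{-1/p}\ge K/9. \tag{3.3.4}$$
Let $\kappa=p^{-1}\log(1+pq)$, so that $K=q\min(n,1/(e^\kappa-1))$. If $\kappa>1$, take $a=1$; then $q^{1-1/p}\ge qe^{-\kappa}\ge K/2$. If $\kappa\le1$, take $a=\min(n-2,\lfloor1/\kappa\rfloor)$. Then $K/3\le aq\le2K$ and $a\le p$, so $(q^aa!)^{1/p}\le e^{a\kappa}\le e$.

Choose $\sigma,x,x'$ independently and uniformly, and let $F'=F(x';\sigma)$. Since $q\ge2$, the event
$$\mathcal E=\{a_1=F=a,\ F'\le a/2\}$$
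has probability at least $q^{-a}/(6\,a!)$. Each $g_m$ is a nonnegative class function. So on $\mathcal E$, formula (3.2.1) gives
$$h(x;\sigma)-h(x';\sigma)\ge\tfrac12aq\gamma\,g_{n-1}(\sigma^-),$$
where $\sigma^-$ is $\sigma$ with one fixed point deleted.

Given $\mathcal E$, the rest of $\sigma$ is a uniform derangement. Derangements make up at least one third of $S_{n-a}$, so (2.2.1) gives
$$\mathbb E[\Phi_{4\gamma}\mid\mathcal E]\le e^{4\gamma a}(1+C\gamma^2).$$
By Corollary 2.4.2, there is a universal $c_0>0$ such that $\mathbb E[g_{n-1}(\sigma^-)\mid\mathcal E]\ge\frac12$ whenever $\gamma K\le c_0$. Jensen's inequality and (3.3.4) then give
$$2D_p(k)\ge\|h(x;\sigma)-h(x';\sigma)\|_p\ge\tfrac14aq\gamma\,\mathbb P(\mathcal E)^{1/p}\ge\gamma K/216 .$$
The range $c_0<\gamma K\le1$ follows because $D_p$ is nonincreasing and one step divides $\gamma$ by at most $4$. $\square$

*Proof of Corollary 3.1.3.* Let $p<\infty$ and $Q=q^{1-1/p}$. By (3.2.1),
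$$q^{-a/p}H(a)=\sum_j\binom aj q^{-(a-j)/p}Q^jw_j\alpha_{n-j}\le(1+\gamma Q)^a. \tag{3.3.5}$$
With (3.2.4), this shows that $\|H\|_p$ is bounded, so Theorem 3.1.2 applies. It also justifies termwise limits in
$$\|H-1\|_p^p=\sum_aU(F=a)\,|H(a)-1|^p.$$
For fixed $j$, Taylor expansion gives $w_j/\gamma^j\to e^{-j(j-1)\tau}$.

In (a), formula (2.1.1) gives $H(a)\to e^{-\gamma_0}(1+q\gamma_0)^a$. In (b), $U(F=0)\to1$ and $H(0)\to e^{-z}$, and we use $\|H-1\|_1=2\,\mathbb E_U(1-H)^+$. In (c), $\gamma\to0$, and the left side of (3.3.5) tends to $z^ae^{-a(a-1)\tau}$.

In (d), $H(a)$ increases with $a$ and $H(0)\to1$. The $j$th term of $H(n)=\sum_j\binom njq^jw_j\alpha_{n-j}$ is at most $(\gamma qn)^j/j!$, and tends to $z^je^{-j(j-1)\tau}/j!$. Theorem 3.1.2 applies again. $\square$

### 3.4. Analysis of Paired Shuffles.

Now let the two exchanged labels be multiplied by $g$ and $g'$, where $(g,g')$ has any joint law with uniform marginals. Loops act as before. We call this a *coupled shuffles* walk, write $\tilde h$ for its density, and put $\tilde D_p(k)=\|\tilde h-1\|_p$. Schoolfield's *paired shuffles* walk is the case $g'=g^{-1}$.

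Put $Q=q^{1-1/p}$ and $q_0=|G/G'|$. If no loop has occurred, the paired walk lies in
$$E=\{(x;\sigma):\ x_1\cdots x_n\in G',\ \operatorname{sgn}\sigma=(-1)^k\}.$$
We show that this accounts for the whole difference between the two walks. Define
$$w_s^\circ=(n)_s\Big(\frac{(n-s)(n-s-1)}{n^2}\Big)^k\le\zeta\gamma^s,\qquad H^\circ=\sum_s\binom Fsq^sw_s^\circ .$$

**Theorem 3.4.1.** *Fix $1\le p<\infty$. Suppose that $\gamma Q\le A$ and that $n$ is large.*

(a) *For every coupled shuffles walk, $\|\tilde h-h\|_p\le C(n^{-1/4}+\zeta Q)$.*

(b) *For the paired shuffles walk, $\|\tilde h-h-2q_0\,\mathbb I_E\,H^\circ\|_p\le Cn^{-1/4}$.*

**Corollary 3.4.2.** *In the setting of Corollary 3.1.3, suppose also that $\zeta(2q_0)^{1-1/p}\to v<\infty$. Then the paired walk satisfies*
$$\tilde D_p(k)^p\to D^p+v^p\sum_{j\ge0}\frac{z^{pj}}{j!}e^{-pj^2\tau}\qquad(p<\infty),$$
$$\tilde D_\infty(k)\to D+v\sum_{j\ge0}\frac{z^j}{j!}e^{-j^2\tau}\qquad(p=\infty).$$

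Since $\zeta Q\le\sqrt{AQ/n}$, part (a) shows that all couplings share one profile when $Q=o(n)$. In total variation this covers every sequence of groups. The corollary, with $G$ abelian, shows that the condition $Q=o(n)$ cannot be relaxed to $Q=O(n)$.

As in Schoolfield (2002), let $\Gamma$ be the multigraph on $[n]$ whose edges are the $k$ chosen pairs.

**Lemma 3.4.3.** *Given the sequence of pairs, the labels in different components of $\Gamma$ are independent. Their density $\phi_J$ on a component $J$ has the following properties.*

(a) *If $J$ contains a loop, then $\phi_J=1$.*

(b) *Always $\phi_J\le q$, and hence $\|\phi_J\|_p\le Q$.*

(c) *For the paired walk, if $J$ is loopless and contains all $k\ge2n$ edges, then*
$$\Big|\phi_J-q_0\,\mathbb I\Big(\prod_{i\in J}x_i\in G'\Big)\Big|\le q\,2^{2n-k}.$$

*Proof.* A card never leaves its component. By induction on the steps, the graph that joins two *cards* when they are exchanged has the same components as $\Gamma$. Indexed by cards, the label vector on $J$ is a product of independent elements of $G^J$, one for each edge in $J$. This proves independence.

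The Fourier transform of this vector at a unitary irreducible representation $\bigotimes_{i\in J}\rho_i$ is a product with one factor for each edge. A loop at card $i$ gives zero unless $\rho_i$ is trivial. An edge joining cards $i$ and $j$ gives zero if exactly one of $\rho_i,\rho_j$ is trivial. By connectivity, a nonzero transform requires the $\rho_i$ to be all trivial or all nontrivial, and a loop excludes the latter. This proves (a). It also shows that any $|J|-1$ of the labels are independent and uniform, which proves (b).

By Schur orthogonality, $\mathbb E[\rho(g)\otimes\rho'(g^{-1})]$ vanishes for inequivalent $\rho,\rho'$. For $\rho=\rho'$ it equals $1/d_\rho$ times the map exchanging the two tensor factors. So in (c) only the representations $\rho^{\otimes J}$ survive, and their transforms have operator norm $d_\rho^{-k}$. In the inversion formula, the one-dimensional $\rho$ give the stated indicator term. The others contribute at most $\sum_{d_\rho\ge2}d_\rho^{2|J|-k}\le q\,2^{2n-k}$. $\square$

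Let $L$ be the number of loopless components of $\Gamma$, including untouched points. Let $\mathcal B$ be the event that the touched points form more than one component. As $Q$ may be arbitrarily large, we must bound $\mathcal B$ with the weight $Q^L$.

**Lemma 3.4.4.** *Under the hypotheses of Theorem 3.4.1, the function $R(\sigma)=n!\,\mathbb E[Q^L;\ \mathcal B,\ Y_k=\sigma]$ satisfies $\|R\|_p\le Cn^{-1/4}$.*

*Proof. Step 1: no component has more than $(1-\varepsilon)n$ points.* Make each component of size greater than $\eta n/2$ a block. Merge the others greedily into blocks of size at most $\eta n$, all but at most one of them larger than $\eta n/2$. There are $t\le1+2/\eta$ blocks, and at most $C^n$ possible block partitions. In the notation of Lemma 2.3.2, $L\le\nu+t$.

Fix a block partition, with sizes $m_i$. By Fourier inversion on $\prod S_{m_i}$, the probability that every pair lies within a block and $Y_k=\sigma$ is at most
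$$\sum_{\lambda^i\vdash m_i}\ \prod_i\frac{d_{\lambda^i}^2}{m_i!}\cdot\Big|\frac1{n^2}\sum_i(m_i+2\operatorname{ct}\lambda^i)\Big|^k .$$
The sum has at most $2^n$ terms. By Lemma 2.3.2, this case contributes at most $C^ne^{-\eta k/2}\le1/n$ to $R(\sigma)$.

*Step 2: a counting bound.* We claim that $r$ independent uniform pairs from a set of size $b$ touch every point and have a prescribed product with probability at most $4^rb^{-b/2}$. The probability is zero if $r<b/2$. The argument is a relative of Broder's marking procedure; see Chapter 4 of Diaconis (1988).

At least $r_0=\lceil b/2\rceil$ steps contain a previously untouched point. Mark the first $r_0$ of them. At a marked step record only one new point and which coordinate of the pair it occupies. At every other step record the whole pair.

The record and the final product determine the sequence, working backwards. Indeed, if $i$ is new at step $t$, then its partner is $Y_t(i)$. There are at most $2^r(2b)^{r_0}b^{2(r-r_0)}$ records among $b^{2r}$ sequences, and the claim follows.

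*Step 3: some component $J$ has size $m>(1-\varepsilon)n$.* Write $[n]=S\sqcup B\sqcup J$, where $S=V$. Put $s=|S|$ and $b=|B|$, so that $1\le b<\varepsilon n$ on $\mathcal B$. The set $B$ contains at most $\lfloor b/2\rfloor$ loopless components.

We display the number of steps as a second subscript. Split according to the number $r$ of pairs in $B$. By Step 2, given sets $S$ and $B$ contribute to $R(\sigma)$ at most
$$w_{s+b}\,Q^{s+\lfloor b/2\rfloor}\sum_{r\ge b/2}\binom kr\Big(\frac bm\Big)^{2r}4^rb^{-b/2}\Big[f_{m,k-r}+Q\big(1-\tfrac1m\big)^{k-r}f^\circ_{m,k-r}\Big](\sigma|_J). \tag{3.4.5}$$

Separate the eigenvalues with $|\beta_\lambda|<1/10$ from the others. Since $m!\,10^{-k}\le1$ for large $n$, we obtain
$$\bar f_{m,k-r}(\sigma|_J)\le10^r\big(\bar f_{m,k}(\sigma|_J)+m!\,10^{-k}\big)\le C\,10^r\,\Phi_{4A}(\sigma).$$
Also $Q(1-1/m)^{k-r}\le2^rQ\zeta\le2^r\sqrt Q$. The bracket in (3.4.5) is thus at most $C\,20^r\sqrt Q\,\Phi_{4A}$.

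Put $X=320kb^2/n^2$ and $u=\varepsilon n/b\ge1$. Using $e^{2k/n}\le n/\gamma$, we have
$$\sum_{r\ge b/2}\frac{X^r}{r!}\le u^{-b/2}e^{uX}=u^{-b/2}e^{kb/(2n)}\le u^{-b/2}(n/\gamma)^{b/4}.$$
As $m\ge n/2$ and $\lfloor b/2\rfloor+\frac12\le\frac34b$, the expression (3.4.5) is at most
$$C\,\Phi_{4A}\,(\gamma Q)^s\big[(\gamma Q)^{3/4}\varepsilon^{-1/2}n^{-1/4}\big]^b .$$

Sum over $S\subseteq\operatorname{Fix}\sigma$ and over nonempty $\sigma$-invariant sets $B$. The total is at most
$$Cn^{-1/4}\,\Phi_{4A}\,(1+A)^{a_1}\prod_l(1+2^{-l})^{a_l}.$$
By (2.2.1), its norm is at most $Cn^{-1/4}$. $\square$

*Proof of Theorem 3.4.1.* We have
$$\tilde h=n!\,\mathbb E\Big[\prod_J\phi_J;\ Y_k=\sigma\Big],\qquad h=n!\,\mathbb E[\phi_V;\ Y_k=\sigma].$$
We estimate differences by taking the norm in $x$ inside the expectation, by Minkowski's inequality, and then taking the norm in $\sigma$.

Let $\mathcal N$ be the event that there is no loop. Outside $\mathcal B\cup\mathcal N$ the two integrands agree, by Lemma 3.4.3(a). Corollary 2.4.2 gives
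$$n!\,\mathbb E[Q^{|V|};\ \mathcal N,\ Y_k=\sigma]=\sum_{S\subseteq\operatorname{Fix}\sigma}Q^sw_s^\circ\,g^\circ_{n-s}(\sigma|_{S^c})\le C\zeta(1+A)^{a_1}\Phi_{4A}. \tag{3.4.6}$$
Only terms with $s\le n-2$ occur. The right side has norm at most $C\zeta$, and $\zeta\le\sqrt{A/n}$.

On $\mathcal B$ the integrands differ by at most $2Q^L$ in norm. On $\mathcal N\setminus\mathcal B$ they differ by at most $2Q^{|V|+1}$. Lemma 3.4.4 and (3.4.6) now prove (a).

For (b), put $\psi=q_0\,\mathbb I(x_1\cdots x_n\in G')$. Compare $\prod_J\phi_J$ with $\phi_V\psi$ on $\mathcal N$, and with $\phi_V$ elsewhere. On $\mathcal B$ the difference again has norm at most $2Q^L$. On $\mathcal N\setminus\mathcal B$, interpolate between Lemma 3.4.3(c) and the trivial $\ell^1$ bound. The norm is at most
$$2Q^{|V|}\cdot Q\,2^{-(1-1/p)(k-2n)}\le2Q^{|V|}.$$
The last inequality is clear for $p=1$. For $p>1$ and large $n$ it follows from $Q\le Ae^{2k/(n-1)}$. Hence, up to an error of norm $Cn^{-1/4}$,
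$$\tilde h-h=(\psi-1)\sum_{S\subseteq\mathcal F}q^sw_s^\circ\,g^\circ_{n-s}(\sigma|_{S^c}).$$

By Corollary 2.4.2, $g^\circ_{n-s}$ differs from $1+(-1)^k\operatorname{sgn}\sigma$ by at most $C\gamma\Phi_{4A}$. Making this replacement costs at most
$$CQ\zeta\gamma\,\|(1+A)^{a_1}\Phi_{4A}\|_p\le C\zeta.$$
Finally,
$$(\psi-1)\big(1+(-1)^k\operatorname{sgn}\sigma\big)=2q_0\,\mathbb I_E-\big(1+(-1)^k\operatorname{sgn}\sigma\big),$$
and $\|H^\circ\|_p\le\zeta\|(1+A)^{a_1}\|_p\le C\zeta$. This proves (b). $\square$

*Proof of Corollary 3.4.2.* Let $p<\infty$. By Theorems 3.1.2 and 3.4.1, it suffices to find the limiting norm of $H-1+2q_0\,\mathbb I_EH^\circ$. Put $u_a=2q_0\,q^aa!\,U(\{F=a\}\cap E)$. Then
$$\|2q_0\,\mathbb I_EH^\circ\|_p^p=\zeta^p(2q_0)^{p-1}\sum_a\frac{u_a}{a!}\Big(\frac{q^{-a/p}H^\circ(a)}\zeta\Big)^p .$$

For $a<n$ we have $u_a\le2$, since one free label makes the product of the labels uniform. As in (3.3.5), the quantity in parentheses is at most $(1+A)^a$. For $a=n$ we have $u_n\le2q$, and that bound gains a factor $q^{-1/p}$ because $w_n^\circ=0$. The series is therefore dominated by $2\sum_a(1+A)^{pa}/a!$. This settles the case $v=0$.

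If $v>0$, then $p>1$ and $q_0\to\infty$, because $\zeta\to0$. For fixed $a$ we then have $u_a\to1$. Indeed, given $E$ and $a$ specified points of $\mathcal F$, the expected number of further points of $\mathcal F$ is $1/q$.

Taylor expansion gives $w_a^\circ/(\zeta\gamma^a)\to e^{-a^2\tau}$, so the quantity in parentheses tends to $z^ae^{-a^2\tau}$. Moreover $q^aU(\{F=a\}\cap E)\to0$, so $\|(H-1)\mathbb I_E\|_p\to0$ by (3.3.5) and dominated convergence. The two $p$th powers therefore add in the limit.

The paired step distribution is symmetric, so $\tilde D_\infty(2l)=\tilde D_2(l)^2$. For $p=\infty$, apply the case $p=2$ at times $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, where the parameters are $(\sqrt z,\sqrt v,\tau/2)$, and use monotonicity. For constant $q$, note that Corollary 3.1.3(a) gives the squared $\ell^2$ limit $e^{q\gamma_0^2}-1=e^z-1$, as required. $\square$

**Remark.** For fixed nonabelian $G$, Corollary 3.4.2 gives $\ell^2$ cutoff at $\frac12n\log n$, whereas Section 3.7 of the arXiv version of Schoolfield (2002) states that order $n^2$ steps are needed. The discrepancy comes from Lemma 3.5.1 there. The trace of $\rho(g)\otimes\rho(g')$ composed with the exchange of factors is $\chi_\rho(gg')$. The character ratio at a transposition should therefore contain $\chi_\rho/d_\rho^2$ in place of $\chi_\rho/d_\rho$. His results on independent shuffles are unaffected.

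The table collects the cutoff times given by Corollaries 3.1.3 and 3.4.2. By passing to subsequences, each holds with window $O(n)$ for an arbitrary sequence of finite groups.

| Metric | Independent shuffles: $T$ | Paired shuffles |
|---|---|---|
| total variation | $\frac12n\log n$ | $T$ |
| $\ell^2$ | $\frac12\bar n\log n+\frac14\bar n\log q$ | $\max\{T,\ \frac12\bar n\log q_0\}$ |
| $\ell^p$, fixed $1<p<\infty$ | $\frac12\bar n\log n+\frac12(1-\frac1p)\bar n\log q$ | $\max\{T,\ (1-\frac1p)\bar n\log q_0\}$ |
| $\ell^\infty$ | $\bar n\log n+\frac12\bar n\log q$ | $\max\{T,\ \bar n\log q_0\}$ |

## References.

Diaconis, P. (1988). *Group Representations in Probability and Statistics.* IMS, Hayward, CA.

Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** 159–179.

Feng, I. Z. (2026). Explicit cutoff profiles for colored top-$m$-to-random shuffles. arXiv:2604.09933.

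Fill, J. A. and Schoolfield, C. H., Jr. (2001). Mixing times for Markov chains on wreath products and related homogeneous spaces. *Electron. J. Probab.* **6**, no. 11, 1–22.

Jain, V. and Sawhney, M. (2024). Hitting time mixing for the random transposition walk. arXiv:2410.23944.

Lifshitz, N. and Marmor, A. (2023). Bounds for characters of the symmetric group: a hypercontractive approach. arXiv:2308.08694.

Macdonald, I. G. (1995). *Symmetric Functions and Hall Polynomials*, 2nd ed. Oxford Univ. Press.

Schoolfield, C. H., Jr. (2002). Random walks on wreath products of groups. *J. Theoret. Probab.* **15** 667–693. Statements and numbering cited here follow arXiv:math/0006118.

Teyssier, L. (2020). Limit profile for random transpositions. *Ann. Probab.* **48** 2323–2343.

Teyssier, L. (2026). Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.
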